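\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The dimension free John-Str\"omberg theorem]{The John-Str\"omberg theorem for BMO is dimension free exactly when $s<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
John and Str\"omberg showed that, for each $s\le 1/2$, a function is in $BMO$ as soon as it stays uniformly close to a constant on more than the proportion $1-s$ of every cube. Xie's recent solution of a question of Cwikel, Sagher and Shvartsman makes this theorem dimension free for very small $s$. We prove that it is dimension free for every $s<1/2$, and that at $s=1/2$ its constant grows at least like $\log\log d$. The positive result comes from a geometric theorem about cubes which have a nearly prescribed density in one set and nearly avoid another.
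\end{abstract}

\maketitle

\section{Introduction. A question about the range of $s$.}

This paper is concerned with the following question. We call it Question H, for ``half''.

\medskip
\textit{Let $s$ be any number in $(0,1/2)$. Is there a number $\tau$, depending on $s$ alone, for which the following holds in every dimension $d$?}

\textbf{\textit{If a cube $Q\subset\R^d$ is partitioned into measurable sets $E_+$, $E_-$ and $G$ with
\[
\min\{\lambda(E_+),\lambda(E_-)\}>\tau\lambda(G),
\]
then some cube $W\subset Q$ satisfies
\[
\min\{\lambda(E_+\cap W),\lambda(E_-\cap W)\}\ge s\lambda(W).
\]}}

Here $\lambda$ is Lebesgue measure. When this property holds in a given dimension, Cwikel, Sagher and Shvartsman \cite{CSS} call $(\tau,s)$ a \emph{John-Str\"omberg pair} for cubes. The name refers to the functional
\[
\mathbf J(f,W,s)=\inf_{c\in\R}\,\inf\bigl\{\alpha\ge0:\lambda(\{x\in W:|f(x)-c|>\alpha\})<s\lambda(W)\bigr\}.
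\]
We write $\|f\|_{s,D}$ for its supremum over all cubes $W\subset D$. John \cite{J} for $s<1/2$, and Str\"omberg \cite{S} for $s=1/2$, proved that $\|f\|_{s,\R^d}$ is equivalent to the $BMO$ seminorm, with constants depending on $d$. The equivalence is false for $s>1/2$. The larger $s$ is, the weaker is the assumption on $f$.

The main theorem of \cite{CSS}, Theorem 9.1, turns a pair $(\tau,s)$ with $\tau<1/2$ into an exponential inequality in terms of $\|f\|_{s,Q}$. The pair for cubes found there has $s=2^{-d}(3-2\sqrt2)$. Xie \cite{X} recently found pairs which do not depend on $d$, but his values of $s$ are below $2^{-759}$.

We determine the whole range of $s$. First, the answer to Question H is affirmative. There is an absolute constant $A$ such that, for $0<\delta<1/2$, the pair $(\delta^{-A},\frac12-\delta)$ is a John-Str\"omberg pair in every dimension, and
\begin{equation}\label{main}
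\lambda(\{x\in Q:|f(x)-m_f|>\alpha\})\le 2\lambda(Q)\exp\left(-\frac{\delta^{A}\alpha}{\|f\|_{\frac12-\delta,Q}}\right)
\end{equation}
for all $\alpha\ge0$, all measurable $f$ and all medians $m_f$ of $f$ on $Q$. This is Theorem \ref{thm:main}.

Second, Str\"omberg's endpoint is \emph{not} dimension free. For every large $d$ there is a function on $\R^d$ with
\[
\|f\|_{1/2,\R^d}\le1\qquad\text{and}\qquad\|f\|_{BMO}\ge c\log\log d .
\]
This is Theorem \ref{thm:end}. The same construction shows that the constant in the exponent of \eqref{main} must tend to $0$ with $\delta$. We do not find its exact order; see Section \ref{sec:best}.

\section{Notation, terminology and earlier work}

Cubes are closed, with sides parallel to the axes. We write $\rho_W(E)=\lambda(E\cap W)/\lambda(W)$. As in \cite{CSS}, we set
\[
\mathbf O(f,W)=\inf_{c\in\R}\frac1{\lambda(W)}\int_W|f-c|\,d\lambda,\qquad \|f\|_{BMO}=\sup_W\mathbf O(f,W).
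\]
The letters $c$, $C$ in estimates denote positive absolute constants. They never depend on $d$.

By Chebyshev's inequality $\mathbf J(f,W,s)\le\mathbf O(f,W)/s$. So any one case of \eqref{main} implies the John-Nirenberg inequality \cite{JN} with absolute constants. For a long time the best exponent in that inequality was Wik's \cite{W}, of order $d^{-1/2}$. Slavin and Zatitskii \cite{SZ} obtained dimension free bounds for a semigroup version of $BMO$. Cwikel \cite{C} studied John-Str\"omberg pairs further, and describes Holzman's results for $d=1$ and for unions of cubes of half the side of $Q$.

The closest work to ours is \cite{X}. Its Theorem 1 says that $(\tau,2^{-759}(1+1/\tau)^{-43})$ is a pair for all $\tau>0$ and all $d$. This answers Question A of \cite{CSS} and gives the dimension free John-Nirenberg inequality. Remark 7 of \cite{X} reports later preprints, which we know only from that account. S{\o}vik, Wu and Wang, and Peng, Tang and Zheng raise the John-Nirenberg exponent, to about $10^{-7}$. Nie improves the power $43$, and shows that his power is optimal for a restricted family of cubes. None of the results reported there brings $s$ near $1/2$.

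Our proofs do not use these results. Their main features are as follows.

$\bullet$ We use grids of coprime orders, an idea which is central in \cite{X}, where the primes are $2,3,5,7$. We average instead over all primes between $n$ and $2n$. This makes averages over grid cubes behave like a smoothing operator.

$\bullet$ We compare these averages with the heat semigroup by square function estimates, in the spirit of Bourgain \cite{B}. The heat flow takes intermediate values, and we transfer this property to cubes. One step adapts Ledoux's semigroup proof of isoperimetric inequalities \cite{L}.

$\bullet$ The counterexample rests on a rigidity phenomenon. In high dimensions, a subcube of $[0,1]^d$ which is not small and contains typical points is nearly a grid cube.

\section{Properties of averages over a grid}

In this section and the next two, $Q=[0,1]^d$. Functions on $Q$ are extended so as to be even and $2$-periodic in each variable, and we call such functions \emph{even}. We work on the torus $(\R/2\mathbb Z)^d$ with its normalized measure, again denoted by $\lambda$. Even functions have the same integral there as on $Q$. The norm $\|\cdot\|$ is that of $L^2$, and $H_t=e^{t\Delta}$. The character $e^{i\pi k\cdot x}$ is said to have \emph{frequency} $\pi|k|$.

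For an integer $m\ge2$, let $P_m$ replace a function by its averages on the \emph{grid cubes} $\prod_i[k_i/m,(k_i+1)/m]$. For $e\in\{\pm e_1,\dots,\pm e_d\}$ put $D_eu(x)=u(x+e/m)-u(x)$, and let
\[
L=-\sum_eD_e,\qquad\Gamma(u,v)=\frac12\sum_eD_eu\,D_ev,\qquad\Gamma(u)=\Gamma(u,u).
\]
Then $\langle Lu,v\rangle=\int\Gamma(u,v)$ for real $u,v$. The operator $L$ depends on $m$ and commutes with $P_m$. It is the Fourier multiplier $\sum_i\ell(k_i)$, where $\ell(k)=4\sin^2(\pi k/2m)$.

\begin{lem}\label{lem:grid}
\textup{(i)} Both $\|u-P_mu\|$ and $\|L^{1/2}P_mu\|$ are at most $m^{-1}\|\nabla u\|$.

\textup{(ii)} $\|LP_mu\|^2\le C(\|u\|^2+m^{-2}\|\nabla u\|^2)$.

\textup{(iii)} If $h=P_mh$, $T\ge1$ and $0<t\le T/m^2$, then
\[
\langle(I-H_t)h,h\rangle\le CT\langle(I-e^{-L})h,h\rangle .
\]

\textup{(iv)} If $h$ is real and $|h|\le1$, then $|\nabla H_th|^2\le1/(2t)$ and $\Gamma(e^{-tL}h)\le1/(2t)$.
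\end{lem}

\begin{proof}
Part (i) follows from Poincar\'e's inequality on each grid cube and from $\ell(k)\le\pi^2k^2/m^2$.

For (ii) and (iii), first let $d=1$. The functions $e^{i\pi a\lfloor mx\rfloor/m}$, $-m<a\le m$, form an orthonormal basis of the range of $P_m$. The $a$th one has its spectrum in $a+2m\mathbb Z$. For $a\ne0$ its squared Fourier coefficients there are $w_k=\ell(a)m^2/(\pi^2k^2)$, and their sum is $1$. So it is an eigenfunction of $L$, with eigenvalue $\ell(a)$, and of $P_mH_{\sigma/m^2}P_m$, with eigenvalue
\[
\mu_\sigma(a)=\sum_{k\in a+2m\mathbb Z}w_ke^{-\pi^2k^2\sigma/m^2}.
\]
For $\sigma\le1$, the terms with $k\ge m/\sqrt\sigma$ show that $1-\mu_\sigma(a)\ge c\sqrt\sigma\,\ell(a)$. The term $k=a$ shows that $\mu_1(a)\ge e^{-Ca^2/m^2}\ge e^{-C\ell(a)}$. For $a=0$ we have $\mu_\sigma=1$ and $\ell=0$. Taking products we obtain, in every dimension and on the range of $P_m$,
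\begin{equation}\label{two}
P_mH_{\sigma/m^2}P_m\le e^{-c\sqrt\sigma L}\quad(0<\sigma\le1),\qquad P_mH_{1/m^2}P_m\ge e^{-CL}.
\end{equation}
The second inequality gives (iii), since $1-e^{-Tx}\le T(1-e^{-x})$ for $T\ge1$ and $x\ge0$. For (ii), let $B=(I-m^{-2}\Delta)^{-1}=\int_0^\infty e^{-\sigma}H_{\sigma/m^2}\,d\sigma$. The first inequality gives
\[
P_mBP_m\le\int_0^1e^{-c\sqrt\sigma L}\,d\sigma+e^{-cL}\le C(I+L)^{-2}.
\]
Hence $B^{1/2}P_mL$ and its adjoint $LP_mB^{1/2}$ have norm at most $C$, which is (ii).

Part (iv) is the standard reverse Poincar\'e inequality. By differentiation in $r$ and Jensen's inequality,
\[
e^{-tL}(h^2)-(e^{-tL}h)^2=2\int_0^te^{-rL}\Gamma(e^{-(t-r)L}h)\,dr\ge2t\,\Gamma(e^{-tL}h).
\]
The proof for $H_t$ is the same.
\end{proof}

\section{Averaging over grids of prime order}

For $n\ge2$, the symbol $\avg_m$ denotes the mean over all primes $m\in(n,2n]$. We need one arithmetic fact, whose proof is in the Appendix.

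\begin{lem}\label{lem:primes}
Let $n^{-1/4}\le\eps\le1$ and $x\in[0,1]$. The proportion of primes $m\in(n,2n]$ for which $x$ is within $\eps/n$ of one of the points $1/m,\dots,(m-1)/m$ is at most $C\eps^{3/4}$.
\end{lem}

The next lemma says that most grids of prime order do not see high frequencies. From now on all functions are real.

\begin{lem}\label{lem:smooth}
Let $1\le\nu\le n^{1/4}$, and let $u$ be even, with all frequencies at least $\nu n$. Then $\avg_m\|P_mu\|^2\le C\nu^{-3/4}\|u\|^2$.
\end{lem}

\begin{proof}
We may assume that $u=\Delta w$, where $w$ is a finite cosine sum. Then
\[
\sum_{i,j}\|\partial_i\partial_jw\|^2=\|u\|^2,\qquad\nu n\|\nabla w\|\le\|u\|,
\]
and $\partial_iw=0$ when $x_i\in\{0,1\}$. On $[0,1]$ let
\[
b(x)=\bigl(1-\nu n\operatorname{dist}(x,\{1/m,\dots,(m-1)/m\})\bigr)_+ .
\]
The function $(1-b(x_i))\partial_iw$ vanishes on both faces, normal to $e_i$, of every grid cube in $Q$. So on $Q$ we have $P_mu=P_m\sum_iv_i$, where $v_i=\partial_i(b(x_i)\partial_iw)$. For $i\ne j$, two integrations by parts give
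\[
\int_Qv_iv_j=\int_Qb(x_i)b(x_j)(\partial_i\partial_jw)^2\le\int_{\{b(x_i)>0\}}(\partial_i\partial_jw)^2 .
\]
Also
\[
\int_Qv_i^2\le2\int_{\{b(x_i)>0\}}\bigl((\partial_i^2w)^2+\nu^2n^2(\partial_iw)^2\bigr).
\]
Now sum over $i,j$, average over $m$, and use Lemma \ref{lem:primes} with $\eps=1/\nu$.
\end{proof}

We shall have to add these estimates over all small scales. Fix a power of two $K\ge2$, and put $n_0=K^4$. For numbers $X\ge0$ which depend on $n$ and $m$, write
\[
\Sigma[X]=\sum_{n=n_0,\,2n_0,\,4n_0,\dots}\avg_mX .
\]
This is an integral against a positive measure, so the Cauchy-Schwarz and Minkowski inequalities apply to it. Let $u_{<a}$, $u_{\ge a}$ and $u_a$ be the parts of $u$ with frequencies in $[0,a)$, $[a,\infty)$ and $[a,2a)$. Finally put
\[
\V(u)=\sum_k\min\{1,\pi^2|k|^2/n_0^2\}\,|\hat u(k)|^2 .
\]

\begin{lem}\label{lem:sums}
Let $u\in L^2$ be even, and let $R\le K$ be a power of two. Then
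\begin{align}
\Sigma\bigl[\|P_mu_{\ge Rn}\|^2\bigr]&\le CR^{-3/4}\V(u),\label{a}\\
\Sigma\bigl[\|L^{1/2}P_mu_{<Kn}\|^2\bigr]&\le CK^{5/8}\V(u),\label{b}\\
\Sigma\bigl[\|H_{R^3/n^2}(u-P_mu)\|^2\bigr]&\le CR^{-3/4}\V(u).\label{c}
\end{align}
\end{lem}

\begin{proof}
Let $\nu\ge1$ run over powers of two. Summing geometric series, one frequency at a time, gives
\begin{equation}\label{geo}
\Sigma\bigl[\|u_{\nu n}\|^2\bigr]\le\V(u),\qquad\Sigma\bigl[n^{-2}\|\nabla u_{<\nu n}\|^2\bigr]\le C\nu^2\V(u).
\end{equation}

Let $\nu_n$ be the largest power of two not exceeding $n^{1/4}$, so that $\nu_n\ge K$. Write
\[
u_{\ge Rn}=\sum_{R\le\nu<\nu_n}u_{\nu n}+u_{\ge\nu_nn}.
\]
By Lemma \ref{lem:smooth}, the terms with a fixed $\nu$ contribute at most $C\nu^{-3/4}\V(u)$. The last terms contribute at most $C\sum_nn^{-3/16}\V(u)\le CK^{-3/4}\V(u)$. Minkowski's inequality gives \eqref{a}.

For \eqref{b} write $u_{<Kn}=u_{<n}+\sum_{\nu<K}u_{\nu n}$. The first term is handled by Lemma \ref{lem:grid}(i) and \eqref{geo}. For the others, Lemmas \ref{lem:grid}(ii) and \ref{lem:smooth} give
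\[
\avg_m\|L^{1/2}P_mu_{\nu n}\|^2\le\avg_m\|LP_mu_{\nu n}\|\,\|P_mu_{\nu n}\|\le C\nu\cdot\nu^{-3/8}\|u_{\nu n}\|^2 .
\]
Apply \eqref{geo} and Minkowski's inequality again.

For \eqref{c} let $t=R^3/n^2$. By Lemma \ref{lem:grid}(i), the operator $(I-P_m)H_t$ has norm at most $m^{-1}t^{-1/2}\le R^{-3/2}$. So does its adjoint. Since $I-P_m$ is idempotent,
\[
\|H_t(I-P_m)u_{<Rn}\|^2\le R^{-3}n^{-2}\|\nabla u_{<Rn}\|^2 .
\]
By \eqref{geo} these terms contribute at most $CR^{-1}\V(u)$. The terms $H_tP_mu_{\ge Rn}$ are covered by \eqref{a}. Lastly, $e^{-x}\le1/x$ gives $\Sigma[\|H_tu_{\ge Rn}\|^2]\le CR^{-5}\V(u)$.
\end{proof}

\section{The geometric component. A cube of prescribed density which avoids a small set.}

If $0<\rho_Q(E)<1$, a continuity argument gives a subcube in which $E$ has any prescribed density in $(0,1)$; see \cite[Section 7]{CSS}. We now show that, up to a small error, the subcube can be made to avoid a given small set.

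\begin{thm}\label{thm:geo}
There is an absolute constant $A_0$ with the following property. Let $0<\delta\le1/2$ and $\delta\le\theta\le1-\delta$. Let $E$ and $G$ be measurable subsets of a cube $Q\subset\R^d$ with
\[
\rho_Q(G)<\delta^{A_0}\rho_Q(E)(1-\rho_Q(E)).
\]
Then some cube $W\subset Q$ satisfies $|\rho_W(E)-\theta|<\delta$ and $\rho_W(G)<\delta$.
\end{thm}

\begin{proof}
We may take $Q=[0,1]^d$. Let $f=\chi_E$ and $g=\chi_G$. Suppose, to the contrary, that
\begin{equation}\label{gap}
\rho_W(G)<\delta\ \Longrightarrow\ |\rho_W(E)-\theta|\ge\delta\qquad\text{for all cubes }W\subset Q.
\end{equation}
Let $R$ be the least power of two exceeding $C_1\delta^{-8}$, where $C_1$ is a large absolute constant. We use the previous section with $K=R^{64}$, and write $\V=\V(f)$. Then
\[
\V\ge K^{-8}\lambda(E)(1-\lambda(E))>0 .
\]
Choose $A_0$ so that $\delta^{A_0}\le K^{-10}$ for all $\delta\le1/2$. Then
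\begin{equation}\label{small}
\V(g)\le\lambda(G)\le K^{-2}\V .
\end{equation}

\emph{Step 1. The sign of $P_mf-\theta$ is almost locally constant.} For given $n$ and $m$ put
\[
p=P_mf,\quad q=P_mg,\quad\tilde p=P_mf_{<Kn},\quad\tilde q=P_mg_{<Kn},
\]
and let $Z=\{|p-\tilde p|+|q-\tilde q|\ge\delta/16\}$. Let $\alpha$ be the function which equals $-1$ to the left of $\theta-\delta/2$ and $1$ to the right of $\theta+\delta/2$, and is affine in between. Similarly let $\beta$ equal $1$ to the left of $\delta/8$ and $0$ to the right of $\delta/4$, and be affine in between. Our substitute for the sign is
\[
h=\alpha(\tilde p)\beta(\tilde q).
\]
It satisfies $|h|\le1$ and $|D_eh|\le8\delta^{-1}(|D_e\tilde p|+|D_e\tilde q|)$. So \eqref{a}, \eqref{b} and \eqref{small} give
\begin{equation}\label{three}
\begin{gathered}
\Sigma[\lambda(Z)]\le C\delta^{-2}K^{-3/4}\V,\qquad\Sigma\bigl[\|L^{1/2}\tilde q\|^2\bigr]\le CK^{-3/4}\V,\\
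\Sigma\bigl[\|L^{1/2}h\|^2\bigr]\le C\delta^{-2}K^{5/8}\V .
\end{gathered}
\end{equation}

We claim that
\begin{equation}\label{edge}
|D_eh(x)|\le8\delta^{-1}|D_e\tilde q(x)|\qquad\text{if neither $x$ nor $x+e/m$ is in $Z$.}
\end{equation}
After reflection into $Q$, the grid cubes $W$, $W'$ of these two points either coincide or share a face. Only the second case needs attention. If $\beta(\tilde q)$ vanishes on one of them, the claim is clear. Otherwise $q<\delta/2$ on both. Slide $W$ to $W'$ inside their union. Each intermediate cube has $G$-density less than $\delta$. By \eqref{gap} and continuity, $p-\theta$ has the same sign on $W$ and $W'$, and modulus at least $\delta$. Thus $\alpha(\tilde p)$ takes the same value $\pm1$ on both cubes, and \eqref{edge} follows.

Put $h_t=e^{-tL}h$. Split the sum $\int\Gamma(h,h_t)$ according to whether or not the pair $x$, $x+e/m$ meets $Z$. By symmetry, \eqref{edge} and Lemma \ref{lem:grid}(iv),
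\begin{align*}
\langle Lh,h_t\rangle&\le8\delta^{-1}\|L^{1/2}\tilde q\|\,\|L^{1/2}h_t\|+2\int_Z\Gamma(h)^{1/2}\Gamma(h_t)^{1/2}\\
&\le C\bigl(\delta^{-1}\|L^{1/2}\tilde q\|+t^{-1/2}\lambda(Z)^{1/2}\bigr)\|L^{1/2}h\| .
\end{align*}
Integrate over $0<t<1$, and apply Cauchy-Schwarz and \eqref{three}. Since $-\frac38+\frac5{16}=-\frac1{16}$, we get
\begin{equation}\label{const}
\Sigma\bigl[\langle(I-e^{-L})h,h\rangle\bigr]\le C\delta^{-2}K^{-1/16}\V=C\delta^{-2}R^{-4}\V .
\end{equation}

\emph{Step 2. The heat flow of $f$ is rarely near $\theta$, away from $G$.} Put $\eta=\delta^2/200$ and
\[
\Omega_t=\{x:|H_tf(x)-\theta|\le\delta/4,\ H_tg(x)\le\eta\}.
\]
Let $x\in\Omega_t$. We claim that, for every $n$ and $m$, one of the four numbers
\[
|H_t(p-f)|,\qquad|H_t(q-g)|,\qquad H_t\chi_Z,\qquad H_t(h^2)-(H_th)^2
\]
is at least $\eta$ at $x$.

Suppose not, and let $\mu$ be the probability measure with $\int u\,d\mu=H_tu(x)$. Then $\int q\,d\mu<2\eta$, so the set $Z\cup\{q\ge\delta/16\}$ has $\mu$-measure at most $\eta+32\eta/\delta$. Outside this set $|p-\theta|\ge\delta$, by \eqref{gap}, and $h$ is the sign of $p-\theta$. The variance of $h$ under $\mu$ is less than $\eta$, so one of the sets $\{h=1\}$, $\{h=-1\}$ has $\mu$-measure at most $\eta$. Hence, for one choice of sign, $\pm(p-\theta)\ge\delta$ outside a set of $\mu$-measure at most $34\eta/\delta<\delta/4$. As $|p-\theta|\le1$, this gives $|H_tp(x)-\theta|>\delta/2$. But $|H_tp(x)-\theta|<\delta/4+\eta<\delta/2$. The claim is proved.

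By Chebyshev's inequality it follows that
\[
\lambda(\Omega_t)\le\eta^{-2}\bigl(\|H_t(p-f)\|^2+\|H_t(q-g)\|^2\bigr)+\eta^{-1}\bigl(\lambda(Z)+\langle(I-H_{2t})h,h\rangle\bigr).
\]
We use this for $R^3/n^2\le t\le4R^3/n^2$. These intervals tile $(0,t_0]$, where $t_0=4R^3/n_0^2$. On each of them Lemma \ref{lem:grid}(iii) bounds the last inner product by $CR^3\langle(I-e^{-L})h,h\rangle$. Average over $m$ and sum over $n$. By \eqref{c}, \eqref{small}, \eqref{three} and \eqref{const},
\begin{equation}\label{upper}
\int_0^{t_0}\lambda(\Omega_t)\,\frac{dt}t\le C\delta^{-4}R^{-3/4}\V .
\end{equation}

\emph{Step 3. The heat flow must nevertheless pass through $\theta$.} Choose a smooth function $\psi$, supported in $[\theta-\delta/4,\theta+\delta/4]$, with $0\le\psi\le4/\delta$ and $\int\psi=1$. On $[0,1]$ put
\[
\Psi(a)=\int_0^1\min\{a,b\}\bigl(1-\max\{a,b\}\bigr)\psi(b)\,db .
\]
Then $\Psi''=-\psi$ and $\Psi(0)=\Psi(1)=0$. The kernel is at least $a(1-a)b(1-b)$, so
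\[
\tfrac14\delta\,a(1-a)\le\Psi(a)\le1 .
\]
The function $w=\Psi(H_tf)-\eta^{-1}H_tg$ satisfies $(\partial_t-\Delta)w=\psi(H_tf)|\nabla H_tf|^2$. At points where $w>0$, the right side vanishes outside $\Omega_t$. It is at most $2/(\delta t)$ by Lemma \ref{lem:grid}(iv).

Let $\kappa$ be smooth and convex, zero on $(-\infty,0]$, with $\kappa'\le1$. Then
\[
\frac d{dt}\int\kappa(w)=-\int\kappa''(w)|\nabla w|^2+\int\kappa'(w)\psi(H_tf)|\nabla H_tf|^2\le\frac{2\lambda(\Omega_t)}{\delta t}.
\]
As $t\to0$ we have $\int\kappa(w)\le\int\Psi(H_tf)\to\int\Psi(f)=0$. Integrate in $t$ and let $\kappa(a)$ tend to $a_+$. By \eqref{upper},
\[
\frac\delta4\int H_{t_0}f\,(1-H_{t_0}f)-\eta^{-1}\lambda(G)\le C\delta^{-5}R^{-3/4}\V .
\]
The integral on the left equals $\langle(I-H_{2t_0})f,f\rangle$, which is at least $\V/2$ because $2t_0\ge n_0^{-2}$. With \eqref{small} we arrive at
\[
\delta/8\le200\,\delta^{-2}K^{-2}+C\delta^{-5}R^{-3/4}.
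\]
This is false if $C_1$ is large enough.
\end{proof}

\section{Assembling the John-Str\"omberg inequality}

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that the following holds for all $d$ and all $\delta\in(0,1/2)$, with $s=\frac12-\delta$.

\textup{(i)} $(\delta^{-A},s)$ is a John-Str\"omberg pair for cubes in $\R^d$.

\textup{(ii)} Inequality \eqref{main} holds for every cube $Q$ and every measurable $f:Q\to\R$ with $0<\|f\|_{s,Q}<\infty$. If $\|f\|_{s,Q}=0$, then $f$ is constant a.e.

\textup{(iii)} $s\|f\|_{s,\R^d}\le\|f\|_{BMO}\le2\delta^{-A}\|f\|_{s,\R^d}$ for all measurable $f:\R^d\to\R$.
\end{thm}

\begin{proof}
Put $\tau=2(\delta/2)^{-A_0}$, and choose $A$ so that $4\tau\le\delta^{-A}$. Suppose that $\lambda(Q)=1$ and $\min\{\lambda(E_+),\lambda(E_-)\}>\tau\lambda(G)$. Then $\lambda(E_+)(1-\lambda(E_+))>\tau\lambda(G)/2$. Apply Theorem \ref{thm:geo} to $E_+$ and $G$, with $\theta=1/2$ and with $\delta/2$ in place of $\delta$. In the resulting cube both $E_+$ and $E_-$ have density greater than $s$. So $(\tau,s)$ is a pair, and (i) follows.

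For (ii) we use an iteration over level sets, as in \cite[Section 4.1]{X}. It needs no restriction on $\tau$. Let $a>\|f\|_{s,Q}$ and $\mu(t)=\lambda(\{x\in Q:f(x)>t\})$. For $t\ge m_f$ take $E_-=\{f\le t\}$ and $E_+=\{f>t+2a\}$. For any $c$, the set $\{|f-c|\le a\}$ misses one of these two sets. So no subcube has density at least $s$ in both. Since $\lambda(E_+)\le\lambda(E_-)$, we conclude that
\[
\mu(t+2a)\le\tau\bigl(\mu(t)-\mu(t+2a)\bigr).
\]
Iterate this, and do the same for $-f$. As $\tau\ge1$, we obtain
\[
\lambda(\{x\in Q:|f-m_f|>\alpha\})\le(1+1/\tau)^{1-\alpha/(2a)}\lambda(Q)\le2e^{-\alpha/(4\tau a)}\lambda(Q).
\]
Now let $a$ decrease to $\|f\|_{s,Q}$. Part (iii) follows by integrating in $\alpha$, and by Chebyshev's inequality.
\end{proof}

\section{The limiting case $s=1/2$}

\begin{thm}\label{thm:end}
Let $0\le\delta<1/2$, and suppose that $X=\min\{d,1/\delta\}$ exceeds a certain absolute constant, where $1/0=\infty$. Then there is a bounded measurable $f:\R^d\to\R$ with
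\[
\|f\|_{\frac12-\delta,\R^d}\le1\qquad\text{and}\qquad\mathbf O(f,[0,1]^d)\ge c\log\log X .
\]
In particular, no version of \eqref{main} with absolute constants holds for $s=1/2$.
\end{thm}

The function will be a large multiple of the sign of an affine function, cut down gradually near those cubes on which the two signs are almost balanced.

\subsection{Some statistics of the coordinates}

Let $\eps$ be smaller than a suitable absolute constant, and let $N$ be an integer with
\begin{equation}\label{sizes}
N\ge\eps^{-50},\qquad d\ge N^2 .
\end{equation}
For integers $m\ge1$ let $\pi_m(t)=(\lfloor mt\rfloor+\frac12)/m$. For $x\in\R^d$ define
\[
S(x)=\frac1{\sqrt N}\sum_{i\le N}\Bigl(x_i-\frac12\Bigr)-\frac1{10},\qquad S_m(x)=\frac1{\sqrt N}\sum_{i\le N}\Bigl(\pi_m(x_i)-\frac12\Bigr)-\frac1{10}.
\]
Let $F$ be the distribution function of Lebesgue measure on $[0,1]$, and put
\begin{gather*}
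D_M(x)=\sqrt M\,\sup_t\bigl|M^{-1}\#\{i\le M:x_i\le t\}-F(t)\bigr|,\\
\Theta=\max\Bigl\{D_N,\ D_d,\ \sup_mm^{1/4}|S-S_m|\Bigr\}.
\end{gather*}
Points at which $\Theta$ is large are atypical for $Q=[0,1]^d$.

Given any cube $W\subset\R^d$, of side $r$, we use $\PP$, $\E$ and $\sigma(\cdot)$ for probability, mean and standard deviation under normalized Lebesgue measure on $W$. The coordinates are independent. We need four classical inequalities; see \cite{BLM,DKW,F}.

Changing $x_i$ changes $\Theta$ by at most $N^{-1/2}$ if $i\le N$, and by at most $d^{-1/2}$ otherwise. So the bounded differences inequality gives
\begin{equation}\label{mcd}
\PP(|\Theta-\E\Theta|\ge t)\le2e^{-t^2}.
\end{equation}
When $W=Q$, the Dvoretzky-Kiefer-Wolfowitz inequality gives $\E D_M\le C$. Also $\E(S-S_m)^2=1/(12m^2)$ there. Hence $\int_Q\Theta\le C$.

Let $U$ be a sum of independent variables, each within $b$ of its mean. By the Berry-Esseen theorem, its distribution function is within $Cb/\sigma(U)$ of the normal one with the same mean and variance. This and Bernstein's inequality give
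\begin{equation}\label{bern}
\PP(|U|\le y)\le\frac{C(y+b)}{\sigma(U)},\qquad\PP(|U-\E U|\ge t)\le2\exp\Bigl(-\frac{t^2}{2\sigma(U)^2+bt}\Bigr).
\end{equation}
If $r\le1.1$, these apply to $S$ and to each $S_m$, with $b=3N^{-1/2}$.

\begin{lem}\label{lem:rigid}
Suppose that $\E\Theta\le\eps^{-2}$. Then $r\le1.1$. If also $r>\eps$, then there is an integer $m\ge1$ with
\[
|mr-1|\le\eps,\qquad|\E S_m-\E S|\le\eps,\qquad\sigma(S_m)\le\eps .
\]
\end{lem}

\begin{proof}
Write $W=\prod_iI_i$. For $M\in\{N,d\}$, let $\nu_M$ be the mean of the uniform distributions on $I_1,\dots,I_M$. By Jensen's inequality its distribution function is within $\Delta_M=\eps^{-2}M^{-1/2}$ of $F$. So, for $\varphi$ of total variation $V$ on $\R$,
\begin{equation}\label{koksma}
\Bigl|\int\varphi\,d\nu_M-\int_0^1\varphi\Bigr|\le V\Delta_M .
\end{equation}
In particular $1-2\Delta_M\le\nu_M([0,1])\le1/r$, and so $r\le1.1$.

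Now let $r>\eps$. Since $\int e^{2\pi it/r}\,d\nu_d=0$, applying \eqref{koksma} to $e^{2\pi it/r}\chi_{[0,1]}(t)$ gives $r|\sin(\pi/r)|\le C\Delta_d/r$. If $m$ is the integer nearest to $1/r$, it follows that
\[
\gamma:=|mr-1|\le C\Delta_d/r\le C\eps^{-3}/N .
\]
Replacing $I_i$ by a concentric interval of length $1/m$ changes its uniform distribution by at most $C\gamma$ in total variation. The function $\pi_m(t)-t$ has mean zero on every interval of length $1/m$. Hence $|\E S_m-\E S|\le C\gamma\sqrt N\le\eps$.

For the same reason, on an interval of length $1/m$ the variance of $\pi_m$ equals the mean of
\[
\varphi(t)=\pi_m(t)^2-t^2+1/(12m^2).
\]
Thus $\int_0^1\varphi=0$. Also $|\varphi|\le3$ on $[-1,2]$. Let $\varphi^*$ equal $\varphi$ on $[0,1]$ and $3$ elsewhere. Its total variation is at most $C$. On every interval of length $1/m$, the variance of $\pi_m$ is at most the mean of $\varphi^*$. So, by \eqref{koksma},
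\[
\sigma(S_m)^2\le\int\varphi^*\,d\nu_N+C\gamma\le C\Delta_N+C\gamma\le\eps^2 .\qedhere
\]
\end{proof}

\subsection{Small sets which absorb the balanced cubes}

Define
\[
B(\eps)=\{\Theta\ge\eps^{-2}\}\cup\{|S|\le\eps^2\}\cup\bigcup_{m\le\eps^{-20}}\{|S_m|\le\eps^{22}\}.
\]
On $Q$ we have $S_1=-1/10$ a.e., and $\sigma(S_m)\ge1/4$ for $m\ge2$. So \eqref{bern} and Markov's inequality give
\begin{equation}\label{Bsmall}
\lambda(Q\cap B(\eps))\le C\eps^2 .
\end{equation}
Call a cube $W\subset\R^d$ \emph{$\eps$-critical} if $|\PP(S>0)-\frac12|\le4\eps$ or $\PP(B(\eps))\ge\eps$.

\begin{lem}\label{lem:absorb}
If $W$ is $\eps$-critical, then $\PP(B(\eps^{1/50}))\ge1-\eps^{50}$.
\end{lem}

\begin{proof}
Put $\zeta=\eps^{1/50}$. If $\E\Theta\ge\eps^{-2}/2$, then \eqref{mcd} gives $\PP(\Theta\ge\zeta^{-2})\ge1-\eps^{50}$, and we are done. So assume that $\E\Theta<\eps^{-2}/2$. Then Lemma \ref{lem:rigid} applies, and $\PP(\Theta\ge\eps^{-2})\le\eps/3$. We claim that some $U\in\{S,S_1,S_2,\dots\}$ satisfies
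\begin{equation}\label{U}
\sigma(U)\le C\eps\qquad\text{and}\qquad|\E U|\le2\eps^{1/2}.
\end{equation}
Note that the first of these implies, by \eqref{bern}, that
\begin{equation}\label{conc}
\PP(|U-\E U|\ge\eps^{1/2})\le2e^{-c/\eps}\le\eps^{50}.
\end{equation}

Suppose first that $\PP(B(\eps))\ge\eps$. Then $\PP(|S|\le\eps^2)\ge\eps/3$, or else $\PP(|S_m|\le\eps^{22})\ge\eps^{21}/3$ for some $m$. Let $U$ be the corresponding function. The first inequality in \eqref{bern} gives $\sigma(U)\le C\eps$. The event $|U|\le\eps^2$ has probability greater than $\eps^{50}$, so \eqref{conc} gives $|\E U|\le2\eps^{1/2}$.

Suppose next that $|\PP(S>0)-\frac12|\le4\eps$. We have $\sigma(S)=r/\sqrt{12}$, and the Berry-Esseen error for $S$ is at most $CN^{-1/2}$. Hence $|\E S|\le C\eps$. Take $U=S$ if $r\le\eps$. Otherwise take $U=S_m$, with $m$ as in Lemma \ref{lem:rigid}. This proves \eqref{U}.

Thus $|U|\le3\eps^{1/2}\le\zeta^{22}$ with probability at least $1-\eps^{50}$. Every point where this holds is in $B(\zeta)$. This is clear if $U=S$, or if $U=S_m$ with $m\le\zeta^{-20}$. If $m>\zeta^{-20}$, then either $\Theta\ge\zeta^{-2}$, or
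\[
|S|\le|S_m|+m^{-1/4}\Theta\le\zeta^{22}+\zeta^3\le\zeta^2 .\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:end}}

Fix a small absolute constant $\eps_*$. Let $K$ be the largest integer for which $\eps_0=\eps_*^{50^K}$ satisfies $\eps_0^{-101}\le X$. Then $K\ge c\log\log X$ and $\delta\le\eps_0$. Put $\eps_k=\eps_{k-1}^{1/50}$ for $1\le k\le K$, and $N=\lceil\eps_0^{-50}\rceil$. Then \eqref{sizes} holds for every $\eps_k$.

Let $h(x)$ be the least $j\in\{0,\dots,K\}$ with $x\in B(\eps_j)$, and let $h(x)=K+1$ if there is none. Our function is
\[
f=h\cdot\operatorname{sign}S .
\]

Take any cube $W$. Let $k$ be the least index in $\{0,\dots,K-1\}$ for which $W$ is $\eps_k$-critical, and let $k=K$ if there is none. If $k=0$, Lemma \ref{lem:absorb} shows that $\PP(|f|>1)\le\eps_0^{50}<\frac12-\delta$.

Let $k\ge1$. Since $W$ is not $\eps_j$-critical for $j<k$, we have
\[
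\PP(h<k)\le\sum_{j<k}\eps_j\le2\eps_{k-1},
\]
and one of the two signs of $S$ has probability greater than $\frac12+4\eps_{k-1}$. Also $\PP(h>k+1)\le\eps_k^{50}=\eps_{k-1}$. This is Lemma \ref{lem:absorb} if $k<K$, and is trivial if $k=K$. So, for one choice of sign, $\pm f\in\{k,k+1\}$ with probability greater than $\frac12+\eps_{k-1}\ge\frac12+\delta$. In all cases $\mathbf J(f,W,\frac12-\delta)\le1$.

On $Q$, the Berry-Esseen theorem gives $0.3\le\PP(S>0)\le0.4$. By \eqref{Bsmall}, $\PP(h\le K)\le C\eps_*^2\le1/20$. So each of the values $\pm(K+1)$ is taken on at least a quarter of $Q$. Therefore $\mathbf O(f,Q)\ge(K+1)/2$. \qed

\section{Towards the best constants}\label{sec:best}

Let $s_*(\tau)$ be the supremum of those $s$ for which $(\tau,s)$ is a John-Str\"omberg pair in all dimensions. Three parallel slabs show that $s_*(\tau)\le\tau/(1+2\tau)$; compare \cite[Section 4.1]{X}. Together with Theorem \ref{thm:main}, this gives
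\[
\frac1{2+4\tau}\le\frac12-s_*(\tau)\le\tau^{-1/A}
\]
for large $\tau$. For small $\tau$, the slabs suggest that $s_*(\tau)$ might be comparable to $\tau$. Lemma \ref{lem:rigid} shows that it is not. In particular, the power $43$ in \cite{X} cannot be lowered below $3/2$, even when all cubes are allowed.

\begin{prop}
If $s_*(\tau)\ge c\tau^\kappa$ for all small $\tau$, then $\kappa\ge3/2$.
\end{prop}

\begin{proof}
Let $\Phi(a)$ be the probability that a standard normal variable exceeds $a$. Fix a large $a$ and put $s=\Phi(a-2)$. Below, $o(1)$ refers to $\eps\to0$, with $N$ and $d$ as in \eqref{sizes}. Put $Y=\sqrt{12}(S+\frac1{10})$ and $Y_m=\sqrt{12}(S_m+\frac1{10})$, and define disjoint subsets of $Q$ by
\begin{align*}
E_+&=\{Y>a,\ \Theta\le\eps^{-2}/2\},\\
E_-&=\{Y<a-1,\ Y_m<a(1-1/m)\text{ for }2\le m\le3a\}.
\end{align*}

Suppose that $W\subset Q$ and $\PP(E_+)\ge s$. Then $\E\Theta\le\eps^{-2}$ by \eqref{mcd}. Since $\sigma(Y)=r$, the Berry-Esseen theorem gives $\E Y\ge a-r(a-1)$. If $r\le1/(2a)$, it follows that $\PP(E_-)\le\Phi(a)+o(1)<s$. Otherwise Lemma \ref{lem:rigid} gives $m\le3a$ with $\sigma(Y_m)=o(1)$ and
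\[
\E Y_m\ge a(1-1/m)+1/m-o(1).
\]
Here $m\ne1$, because $Y_1=0$ a.e.\ on $Q$. So $\PP(E_-)=o(1)<s$ in this case too.

On $Q$ the variance of $Y_m$ is $1-m^{-2}$. Hence
\[
\lambda(E_+)=\Phi(a)+o(1),\qquad\lambda(Q\setminus E_-)\le\Phi(a-1)+3a\Phi(a/\sqrt3)+o(1).
\]
Thus $s_*(\tau)\le s$ for $\tau=\Phi(a)/(4a\Phi(a/\sqrt3))$. As $a\to\infty$ we have $\log s\sim-a^2/2$ and $\log\tau\sim-a^2/3$.
\end{proof}

We leave two questions open. The best dimension free constant in $\|f\|_{BMO}\le\text{const}\,\|f\|_{\frac12-\delta,\R^d}$ lies between $c\log\log(1/\delta)$ and $2\delta^{-A}$. What is its true order? And is $\log\log d$ the true order at $s=1/2$?

\section{Appendix. The proof of Lemma \ref{lem:primes}.}

Let $\phi$ be Euler's function, and let $\omega(q)$ be the number of distinct prime factors of $q$. We use the Brun-Titchmarsh inequality \cite{MV}: an interval of length $y\ge2q$ contains at most $Cy/(\phi(q)\log(y/q))$ primes in any reduced residue class modulo $q$. We also use the elementary bound $2^{\omega(q)}/\phi(q)\le Cq^{-3/4}$. By Chebyshev's estimate there are at least $cn/\log n$ primes in $(n,2n]$. So it suffices to show that at most $C\eps^{3/4}n/\log n$ of them have the property in the lemma. We may assume that $\eps\le1/4$.

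By Dirichlet's theorem there are coprime integers $a$, $q$, with $1\le q\le\sqrt n$, such that $\beta=qx-a$ satisfies $|\beta|\le n^{-1/2}$. Suppose that $|x-k/m|\le\eps/n$, where $1\le k<m$, and put $h=kq-am$. Then
\[
|h-m\beta|\le2\eps q .
\]
Since $m$ is a prime larger than $k$ and $q$, the integer $h$ is non zero and coprime to $q$. Moreover $h$ determines $m$ modulo $q$.

Suppose that $q>1/(4\eps)$. Cover $(n,2n]$ by at most $2n/y$ intervals of length $y=\eps q\sqrt n\ge qn^{1/4}$. For $m$ in one of them, $h$ lies in an interval of length $5\eps q$. By inclusion and exclusion, that interval contains at most $5\eps\phi(q)+2^{\omega(q)}$ integers coprime to $q$. So the number of primes $m$ is at most
\[
\frac{Cn}{\log n}\Bigl(\eps+\frac{2^{\omega(q)}}{\phi(q)}\Bigr)\le\frac{C\eps^{3/4}n}{\log n}.
\]

Suppose that $q\le1/(4\eps)$. Then $|h-m\beta|\le1/2$, so $1\le|h|\le4n|\beta|$. There are therefore at most $8n|\beta|$ values of $h$. For each of them, $m$ lies in an interval of length $4\eps q/|\beta|\ge qn^{1/4}$. So the number of primes $m$ is at most
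\[
\frac{Cn}{\log n}\cdot\frac{\eps q}{\phi(q)}\le\frac{Cn}{\log n}\,\eps q^{1/4}\le\frac{C\eps^{3/4}n}{\log n}.
\]
This completes the proof. \qed

\end{document}
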